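\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dq}{/\!\!/}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\hofi}{hofiber}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mth}[thm]{Main theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{tute}{Note on notation}

\begin{document}

\title{The obstruction to excision and a ring of $2\times2$ matrices}
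\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a homomorphism $f:A\to B$ of rings, with or without unit,
identifies an ideal $I$ of $A$ with an ideal of $B$. Corti\~nas proved that
the Jones-Goodwillie Chern character is an isomorphism from the rational
birelative $K$-groups of $(A,B:I)$ to the corresponding negative cyclic
homology groups, and that for $\Q$-algebras there is no need to rationalize.
We give a short proof. The Milnor square of $f$ is cut into two squares by
means of the ring $\left(\begin{smallmatrix}B&I\\B&A\end{smallmatrix}\right)$,
and each half is handled by the localization sequence of one diagonal
idempotent.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Consider a ring homomorphism $f:A\to B$ and an ideal $I\triangleleft A$ such
that $f$ is injective on $I$ and $f(I)$ is an ideal of $B$. We identify $I$
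with $f(I)$. The \emph{Milnor square}
\begin{equation}\label{milnor}
\vcenter{\xymatrix{A\ar[r]\ar[d]_f&A/I\ar[d]^{\bar f}\\ B\ar[r]&B/I}}
\end{equation}
is a pullback of rings, but the square of its $K$-theory spectra need not be
cartesian. The homotopy groups of the total fiber are the birelative groups
$K_*(A,B:I)$. Negative cyclic homology has birelative groups $HN_*(A,B:I)$ as
well. Put $K^\Q=K\otimes\Q$ and $HN^\Q=HN(-\otimes\Q)$, and let
$ch:K^\Q\to HN^\Q$ be the rational Jones-Goodwillie Chern character. Our
purpose is to give a short proof of the following theorem of Corti\~nas
\cite[Main theorem 0.1]{cor}.

\begin{mth}\label{mt}
For $f:A\to B$ and $I$ as above, where the rings may lack a unit, the map
$$
ch_n:K_n^\Q(A,B:I)\longrightarrow HN_n^\Q(A,B:I)
$$
is bijective for every $n\in\Z$. When $A$ and $B$ are $\Q$-algebras,
$K_n(A,B:I)$ is already a $\Q$-vector space, so that the Chern character
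gives $K_n(A,B:I)\cong HN_n(A,B:I)$.
\end{mth}

The version for cyclic homology $HC$ comes out of the same argument.

\begin{cor}\label{xmt}
$K_n^\Q(A,B:I)\cong HC^\Q_{n-1}(A,B:I)$, naturally, for all $n\in\Z$.
\end{cor}
\begin{proof}
By \ref{loc} and \ref{goo}(b), Theorem \ref{exc} below applies to periodic
cyclic homology $HP^\Q$. Hence $HP^\Q_*(A,B:I)=0$; this recovers the
Cuntz-Quillen theorem \cite{cq} for $\Q$-algebras. The long exact sequence
which relates $HC$, $HN$ and $HP$ now gives
$HC^\Q_{n-1}(A,B:I)\cong HN^\Q_n(A,B:I)$.
\end{proof}

We turn to earlier work. Corollary \ref{xmt} contains the $KABI$ conjecture of
Geller, Reid and Weibel \cite{grw}. The proof in \cite{cor} combines the method
of Cuntz and Quillen, infinitesimal hypercohomology, and an extension to
pro-rings of the theorem of Suslin and Wodzicki \cite{sw}. For the assertion on
$\Q$-algebras it quotes Weibel's excision theorem with finite coefficients
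\cite{wei}. Analogues for topological cyclic homology were found by Geisser and
Hesselholt \cite{gh} and by Dundas and Kittang \cite{dk}.

The simplest earlier proof that we know, and the closest to ours, is that of
Land and Tamme \cite{lt}, which builds on \cite{tam}; see \cite[\S6]{mn} for a
treatment of excision by dualizable categories. We owe to \cite{lt} the idea
that only two properties of the fiber of $ch$ matter: it is localizing, and on
connective rings it depends only on $\pi_0$. To exploit them, Land and Tamme
embed $\Perf(A)$ in a lax pullback of $\infty$-categories, split localizing
invariants on that lax pullback, and show that the quotient is the category of
perfect modules over a new ring spectrum. They then construct coherent maps
relating this ring spectrum to the given square, and compute its underlying
spectrum. Their result covers arbitrary pullbacks of ring spectra. For Milnor
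squares we replace this whole construction by the commutative diagram of
ordinary rings \eqref{factor} below. We use the same foundational theorems as
they do, and no excision theorem.

The two ingredients of our argument are known separately. The quotient of a
ring by an idempotent, in the derived sense, is standard; see
\cite{dri}, \cite{nr} and \cite{ky}. The ring
$\left(\begin{smallmatrix}B&I\\B&A\end{smallmatrix}\right)$ is the Auslander
order of Burban and Drozd \cite{bd} when $B$ is the normalization of a nodal or
cuspidal curve and $I$ is the conductor. For $A\subset B$, Xi
\cite[Thm.~1.2(2)]{xi} showed that its $K$-groups are
$K_*(B)\oplus K_*(A/I)$. Chen and Xi \cite{cx} used recollements to obtain
Mayer-Vietoris sequences for Milnor squares under a homological hypothesis.
What we have not found in the literature is the factorization \eqref{factor}
and its use to prove excision.

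\smallskip

\noindent{\it Sketch of Proof of \ref{mt}.}
Let $E$ be the fiber of $ch$. After adjoining units, we must show that $E$
makes \eqref{milnor} cartesian. There are three steps.

\smallskip

\noindent a) {\it One idempotent.} If $e$ is an idempotent of a ring $R$, the
quotient of $\Perf(R)$ by $\Perf(eRe)$ is described by a connective ring whose
$\pi_0$ is $R/ReR$. The localization theorem and Goodwillie's theorem therefore
give a fiber sequence $E(eRe)\to E(R)\to E(R/ReR)$.

\smallskip

\noindent b) {\it Two idempotents.} The square \eqref{milnor} is the outer
rectangle of
\begin{equation}\label{factor}
\vcenter{\xymatrix{
A\ar[r]\ar[d]_f&
{\begin{pmatrix}A&I\\A&A\end{pmatrix}}\ar[r]\ar[d]&
A/I\ar[d]^{\bar f}\\
B\ar[r]&
{\begin{pmatrix}B&I\\B&A\end{pmatrix}}\ar[r]&
B/I.}}
\end{equation}
In each row, the first map is the inclusion of the upper left corner and the
second reduces the upper left entry modulo $I$. Apply $E$. By (a) for the
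first diagonal idempotent, both horizontal cofibers of the left square are
$E(A/I)$. By (a) for the second one, both horizontal fibers of the right square
are $E(A)$. So both squares are cartesian, and therefore the rectangle is too.

\smallskip

\noindent c) {\it $\Q$-algebras.} Here the connective rings which occur have
rational higher homotopy groups. This allows us to run the same argument with
$K$-theory modulo $m$ in place of $E$.\qed

\medskip

Section \ref{back} states what we take from the literature. Steps (a) and (b)
occupy Sections \ref{idem} and \ref{squares}. Section \ref{final} contains step
(c) and concludes the proof.

\begin{tute}
Modules are right modules unless a tensor product requires otherwise, and
complexes are graded homologically. For squares of spectra, cartesian means
homotopy cartesian. In Sections \ref{idem} and \ref{squares} every ring has a
unit, but homomorphisms need not preserve it.
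\end{tute}

\section{Localizing invariants and the Chern character}\label{back}

\noindent{\sc Summary.} We fix terminology and state the five results on which
the proof rests. None of them concerns Milnor squares.\qed

\medskip

By a \emph{dg ring} we mean a $\Z$-algebra in spectra. The connective ones have
the same homotopy theory as simplicial rings \cite[\S7.1.4]{ha}. We write
$D(S)$ for the derived category of $S$ and $\Perf(S)$ for the stable
$\infty$-category of perfect $S$-modules. If $\C$ is a small, idempotent
complete, stable $\infty$-category and $\cN\subset\C$ is a thick subcategory,
then $\C/\cN$ denotes the idempotent completion of the Verdier quotient. A
\emph{localizing invariant} is a functor $E$ from such categories to spectra,
with $E(0)=0$, for which every
$$
E(\cN)\to E(\C)\to E(\C/\cN)
$$
is a fiber sequence. Preservation of filtered colimits is not required. The
fiber and the cofiber of a natural transformation of localizing invariants are
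again localizing. We put $E(S)=E(\Perf(S))$, and for connective $S$,
$$
E^{\rel}(S):=\hofi\bigl(E(S)\to E(\pi_0S)\bigr).
$$

Let $g:R\to R'$ be a homomorphism between unital rings, possibly with
$g(1)\ne1$. It takes idempotent matrices to idempotent matrices, and so acts on
finitely generated projective modules and on bounded complexes of these. The
resulting functor is $-\otimes_Rg(1)R'$. Thus $E$ is a functor on the ordinary
category of unital rings and all their homomorphisms. In particular it turns
any commutative diagram in that category into a commutative diagram of spectra.

For an arbitrary ring $A$, let $\tilde A=\Z\oplus A$ be the ring obtained by
adjoining a unit. As usual one sets $E(A:I)=\hofi(E(\tilde A)\to E(\tilde A/I))$
and
\begin{equation}\label{birel}
E(A,B:I)=\hofi\bigl(E(A:I)\to E(B:I)\bigr).
\end{equation}
So $E(A,B:I)$ is the total fiber of $E$ on the Milnor square of
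$\tilde f:\tilde A\to\tilde B$. If $A$, $B$ and $f$ are unital, then
$\tilde f\cong f\times1_\Z$ and the tildes can be omitted, because $E$
preserves finite products.

\begin{thm}[Morita theory; \cite{ss}, {\cite[\S7.1.2]{ha}}]\label{mor}
If an object $X$ generates $\C$ as a thick subcategory, then
$\C\simeq\Perf(\End X)$, with $X$ corresponding to the free module of rank one.
An exact functor which takes one such generator to another is extension of
scalars along the induced map of endomorphism rings. If $\C$ is $\Z$-linear,
then $\End X$ is a dg ring.
\end{thm}

\begin{thm}[Neeman {\cite[Thm.~2.1]{nee}}]\label{neeman}
Let $R$ be a unital ring and $P$ a perfect complex. Let $\cN\subset\Perf(R)$ be
the thick subcategory and $\cL\subset D(R)$ the localizing subcategory
generated by $P$. Then $\Perf(R)/\cN\to D(R)/\cL$ is fully faithful.
\end{thm}

\begin{thm}[Localization; \cite{tt}, \cite{kel}, \cite{mcc}, {\cite[\S\S9--10]{bgt}}]\label{loc}
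Nonconnective $K$-theory, $HN^\Q$ and $HP^\Q$ extend to localizing invariants,
and the Jones-Goodwillie character extends to a natural transformation
$ch:K^\Q\to HN^\Q$ of localizing invariants.
\end{thm}

Explicitly, $HN^\Q(\C)$ and $HP^\Q(\C)$ are the homotopy fixed points and the
Tate construction for the circle action on $THH(\C)\otimes\Q$, and $ch$ is
induced by the circle invariant Dennis trace. Being natural, $ch$ commutes with
the boundary maps for Karoubi's suspension. So in nonpositive degrees too it is
the character used in \cite{cor}.

\begin{thm}[{\cite[\S2.3]{wal}, \cite[Thm.~9.53]{bgt}}]\label{conn}
Let $S$ be a connective dg ring. Then $K_n(S)\to K_n(\pi_0S)$ is bijective for
$n\le0$. The identity component of $\Omega^\infty K(S)$ is naturally
$BGL(S)^+$, where $GL(S)$ is the colimit over $r$ of the unions of those
components of $M_r(S)$ which are invertible in $M_r(\pi_0S)$.
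\end{thm}

\begin{thm}[Goodwillie \cite{goo1}, {\cite[Main Thm.\ and Ch.~II]{goo}}]\label{goo}
Let $S$ be a connective dg ring. Then
\begin{enumerate}
\item[(a)] $ch:(K^\Q)^{\rel}(S)\to(HN^\Q)^{\rel}(S)$ is an equivalence;
\item[(b)] $(HP^\Q)^{\rel}(S)\simeq0$.
\end{enumerate}
\end{thm}

Goodwillie treats any map of simplicial rings which on $\pi_0$ is surjective
with nilpotent kernel; we need only $S\to\pi_0S$. He works with connective
$K$-theory, which by \ref{conn} has the same relative term. Part (b) serves
only for Corollary \ref{xmt}.

\section{The quotient by an idempotent}\label{idem}

\noindent{\sc Summary.} To an idempotent $e\in R$ we attach a connective dg
ring $R\dq e$ and compute its homotopy groups. We deduce that
$E(eRe)\to E(R)\to E(R/ReR)$ is a fiber sequence as soon as $E^{\rel}$ vanishes
on $R\dq e$.\qed

\medskip

Let $e\in R$ be idempotent and $e'=1-e$. Let $\cN\subset\Perf(R)$ be the thick
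subcategory generated by $eR$. Define $R\dq e$ to be the endomorphism ring of
the image of $R$ in the $\Z$-linear category $\Perf(R)/\cN$. It is a dg ring
which receives a map from $R=\End(R)$.

\begin{lem}\label{homotopy}
The dg ring $R\dq e$ is connective. The map $R\to\pi_0(R\dq e)$ is onto, with
kernel $ReR$, and
\begin{align*}
\pi_1(R\dq e)&\cong\ker\bigl(e'Re\otimes_{eRe}eRe'\to e'Re'\bigr),\\
\pi_n(R\dq e)&\cong\Tor_{n-1}^{eRe}(e'Re,\,eRe')\qquad(n\ge2).
\end{align*}
\end{lem}
\begin{proof}
Let $\cL\subset D(R)$ be the localizing subcategory generated by $eR$. Choose a
free resolution $P\to Re$ of right $eRe$-modules, and set
$X=P\otimes_{eRe}eR$. Multiplication gives a chain map $X\to R$; let $C$ be its
cone.

The complex $X$ is nonnegatively graded and its terms are sums of copies of
$eR$, so $X\in\cL$. Hence $R\to C$ is invertible in $D(R)/\cL$. On the other
hand $Ce$ is the cone of $P\to Re$, so that
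$\Hom_{D(R)}(eR[n],C)=H_n(Ce)=0$ for all $n$. Thus $C$ is right orthogonal to
$\cL$, and maps into $C$ are the same in $D(R)$ as in $D(R)/\cL$. Using
\ref{neeman} for the first equality, we get
$$
\pi_n(R\dq e)=\Hom_{D(R)/\cL}(R[n],R)=\Hom_{D(R)}(R[n],C)=H_n(C).
$$
Under this identification $R\to\pi_0(R\dq e)$ is the map induced by $R\to C$.

Now $H_n(X)=\Tor^{eRe}_n(Re,eR)$, and the image of $H_0(X)$ in $R$ is $ReR$.
So $H_n(C)$ is zero for $n<0$, is $R/ReR$ for $n=0$, is the kernel of
$Re\otimes_{eRe}eR\to R$ for $n=1$, and is $\Tor_{n-1}^{eRe}(Re,eR)$ for
$n\ge2$. Finally, decompose $Re=eRe\oplus e'Re$ and $eR=eRe\oplus eRe'$. Three
of the four resulting summands have a free factor $eRe$. They contribute no
higher $\Tor$, and they map isomorphically onto $eRe$, $eRe'$ and $e'Re$. The
fourth gives the stated formulas.
\end{proof}

\begin{prop}\label{corner}
If $E$ is a localizing invariant with $E^{\rel}(R\dq e)\simeq0$, then $E$ takes
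\begin{equation}\label{cornersq}
\vcenter{\xymatrix{eRe\ar[r]\ar[d]&R\ar[d]\\0\ar[r]&R/ReR}}
\end{equation}
to a cartesian square. That is, $E(eRe)\to E(R)\to E(R/ReR)$ is a fiber
sequence.
\end{prop}
\begin{proof}
The module $eR$ is projective with endomorphism ring $eRe$. So by \ref{mor},
the functor $-\otimes_{eRe}eR$ identifies $\Perf(eRe)$ with $\cN$. The image of
$R$ generates $\Perf(R)/\cN$, so again by \ref{mor} the quotient functor is
extension of scalars along $R\to R\dq e$. This gives a fiber sequence
$$
E(eRe)\to E(R)\to E(R\dq e).
$$
By \ref{homotopy}, the projection $R\to R/ReR$ is the composite
$R\to R\dq e\to\pi_0(R\dq e)$. A zero functor is zero in an essentially unique
way, so $E$ of \eqref{cornersq} is the above fiber sequence followed by
$E(R\dq e)\to E(R/ReR)$. The last map is an equivalence by hypothesis.
\end{proof}

\begin{rem}
Although we do not need it, $R\dq e$ has a simple model when $R$ is flat over
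$\Z$. One freely adjoins to $R$ an element $t=ete$ of degree $1$ with $dt=e$.
This is Drinfeld's construction \cite{dri}.
\end{rem}

\section{A Milnor square is a composite of two squares}\label{squares}

\noindent{\sc Summary.} We construct the diagram \eqref{factor} and apply
Section \ref{idem} to the two diagonal idempotents of its two matrix rings.
Three of the four quotients are discrete. The fourth controls excision
(Theorem \ref{exc}).\qed

\medskip

In this section $A$, $B$ and $f$ are unital. Let
$$
R=\bigl\{(m,\bar a)\in M_2(B)\times A/I\ :\ m_{12}\in I,\quad
m_{22}+I=\bar f(\bar a)\bigr\}.
$$
The matrices with $m_{12}\in I$ form a subring of $M_2(B)$, on which each
diagonal entry is multiplicative modulo $I$. Hence $R$ is a unital subring of
$M_2(B)\times A/I$, and there are surjective homomorphisms
$$
p:R\to B/I,\quad(m,\bar a)\mapsto m_{11}+I,\qquad\qquad
q:R\to A/I,\quad(m,\bar a)\mapsto\bar a.
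$$
Since \eqref{milnor} is a pullback, the pair $(m_{22},\bar a)$ amounts to an
element of $A$. We may thus write
$$
R=\begin{pmatrix}B&I\\B&A\end{pmatrix},\qquad
e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
e'=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
$$
Let $i:B=eRe\to R$ and $j:A=e'Re'\to R$ be the inclusions. Multiplying a column
by a row, and using $BI=IB=I$, we find
\begin{equation}\label{ideals}
ReR=\begin{pmatrix}B&I\\B&I\end{pmatrix}=\ker q,\qquad
Re'R=\begin{pmatrix}I&I\\B&A\end{pmatrix}=\ker p.
\end{equation}

The same construction for the identity map of $A$ yields a ring
$R_0=\left(\begin{smallmatrix}A&I\\A&A\end{smallmatrix}\right)$ and maps
$i_0,j_0,p_0,q_0$. We keep the names $e,e'$ for its diagonal idempotents. The
rule $(m,\bar a)\mapsto(f(m),\bar a)$ is a homomorphism $\phi:R_0\to R$, and
\begin{equation}\label{compat}
\phi i_0=if,\qquad q\phi=q_0,\qquad\phi j_0=j,\qquad p\phi=\bar fp_0.
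\end{equation}

\begin{lem}\label{four}
The dg rings $R\dq e$, $R_0\dq e$ and $R_0\dq e'$ are discrete. The remaining
one, $S:=R\dq e'$, has $\pi_0S=B/I$ and
\begin{equation}\label{piS}
\pi_nS\cong H_{n-1}\bigl(I\lotimes_A\Cone(f)\bigr)\qquad(n\ge1),
\end{equation}
where $f:A\to B$ is regarded as a map of left $A$-modules.
\end{lem}
\begin{proof}
We apply \ref{homotopy}. The higher homotopy groups of $R\dq e$ are the kernel
of $B\otimes_BI\to A$ and the groups $\Tor^B_{n}(B,I)$ for $n\ge1$. All of these
vanish.

For $S$ we have $\pi_0S=B/I$ by \eqref{ideals}. Its higher homotopy groups are
the kernel of $I\otimes_AB\to I$ and the groups $\Tor_n^A(I,B)$ for $n\ge1$. The
map $I=I\lotimes_AA\to I\lotimes_AB$ is split by multiplication, so
$I\lotimes_AB\simeq I\oplus(I\lotimes_A\Cone(f))$. This proves \eqref{piS}.

The assertions about $R_0$ are the case $f=1_A$, in which $\Cone(f)$ is acyclic.
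\end{proof}

\begin{thm}\label{exc}
Let $E$ be a localizing invariant such that $E^{\rel}(S)\simeq0$ for the
connective dg ring $S$ of Lemma \ref{four}. Then $E$ takes the Milnor square
\eqref{milnor} to a cartesian square.
\end{thm}
\begin{proof}
Since $E^{\rel}$ vanishes on discrete rings, Lemma \ref{four} shows that
Proposition \ref{corner} applies to both $e$ and $e'$, in both $R_0$ and $R$.
The homomorphism $\phi$ preserves $e$ and $e'$, so it induces maps between the
corresponding squares \eqref{cornersq}. By \eqref{ideals} and \eqref{compat},
we obtain two maps of fiber sequences:
$$
\xymatrix@C=1.6em{
E(A)\ar[r]^{i_0}\ar[d]_f&E(R_0)\ar[r]^{q_0}\ar[d]^\phi&E(A/I)\ar@{=}[d]\\
E(B)\ar[r]^{i}&E(R)\ar[r]^{q}&E(A/I)}
\qquad
\xymatrix@C=1.6em{
E(A)\ar[r]^{j_0}\ar@{=}[d]&E(R_0)\ar[r]^{p_0}\ar[d]^\phi&E(A/I)\ar[d]^{\bar f}\\
E(A)\ar[r]^{j}&E(R)\ar[r]^{p}&E(B/I).}
$$
Now consider $E$ of the diagram \eqref{factor}:
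$$
\xymatrix{
E(A)\ar[r]^{i_0}\ar[d]_f&E(R_0)\ar[r]^{p_0}\ar[d]^\phi&E(A/I)\ar[d]^{\bar f}\\
E(B)\ar[r]^{i}&E(R)\ar[r]^{p}&E(B/I).}
$$
The first map of fiber sequences says that the left square induces an
equivalence on horizontal cofibers. The second says that the right square
induces an equivalence on horizontal fibers. Both squares are therefore
cartesian, and so is their composite. The composite is $E$ of \eqref{milnor},
because $p_0i_0$ and $pi$ are the projections $A\to A/I$ and $B\to B/I$.
\end{proof}

\begin{rem}
One has $\pi_nS\cong\Tor_n^A(A/I,B)$. These are also the homotopy groups of the
ring $A/I\odot_A^{B/I}B$ of \cite{lt}, whose role $S$ plays here, while
$\Perf(R)$ takes the place of the lax pullback. No comparison between the two
constructions is needed.
\end{rem}

\section{Proof of the main theorem}\label{final}

\noindent{\sc Summary.} We apply Theorem \ref{exc} twice, to the fiber of $ch$
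and to $K$-theory modulo $m$. The hypothesis is supplied by Goodwillie's
theorem in the first case, and by a standard argument with the plus
construction (Lemma \ref{rat}) in the second.\qed

\medskip

\begin{lem}\label{rat}
Let $S$ be a connective dg ring such that $\pi_nS$ is a $\Q$-vector space for
every $n\ge1$. Then the homotopy groups of $K^{\rel}(S)$ are $\Q$-vector spaces.
\end{lem}
\begin{proof}
We have $\pi_0GL(S)=GL(\pi_0S)$ and $\pi_nGL(S)=M_\infty(\pi_nS)$ for $n\ge1$.
So the map $u:BGL(S)\to BGL(\pi_0S)$ is bijective on $\pi_1$, and its fiber is
simply connected with rational homotopy groups. For each prime $\ell$, this
fiber has the $\F_\ell$-homology of a point. By the Serre spectral sequence, $u$
is an isomorphism on $\F_\ell$-homology. It follows that $u^+$ is also bijective
on $\pi_1$ and on $\F_\ell$-homology.

By \ref{conn}, $K_n(S)\to K_n(\pi_0S)$ is then bijective for all $n\le1$. Hence
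$\pi_nK^{\rel}(S)=0$ for $n\le0$, and the connected space
$F=\Omega^\infty K^{\rel}(S)$ is the fiber of $u^+$. As $u^+$ is an infinite
loop map, the fundamental group of its target acts trivially on the homology of
$F$. Suppose that $\tilde H_k(F,\F_\ell)\ne0$, with $k$ minimal. The Serre
spectral sequence identifies this group with the relative group
$H_{k+1}(u^+,\F_\ell)$, which is zero, a contradiction. Thus
$\tilde H_*(F,\F_\ell)=0$ for all $\ell$, so $\tilde H_*(F,\Z)$ is uniquely
divisible. Since $F$ is a connected $H$-space, its homotopy groups are uniquely
divisible as well \cite[Ch.~V, \S3]{bk}.
\end{proof}

\noindent{\bf 4.2. Proof of the Main Theorem.}
The unital homomorphism $\tilde f:\tilde A\to\tilde B$ maps $I$ isomorphically
onto an ideal of $\tilde B$. Let $S$ be the dg ring which Lemma \ref{four}
attaches to $\tilde f$ and $I$. By \eqref{birel} and Theorem \ref{exc}, every
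localizing invariant $E$ satisfies
\begin{equation}\label{crit}
E^{\rel}(S)\simeq0\quad\Longrightarrow\quad E(A,B:I)\simeq0.
\end{equation}

Take first $E=\hofi(ch:K^\Q\to HN^\Q)$. It is localizing by \ref{loc}, and
$E^{\rel}(S)\simeq0$ by \ref{goo}(a). Hence $E(A,B:I)\simeq0$. Fibers commute
with one another, so this spectrum is the fiber of
$$
ch:K^\Q(A,B:I)\to HN^\Q(A,B:I).
$$
This proves the first assertion.

Next suppose that $A$ and $B$ are $\Q$-algebras, and let $m\ge1$. The homology
groups of $\Cone(\tilde f)$ are the kernel and the cokernel of $f$, which are
$\Q$-vector spaces. So multiplication by $m$ is a quasi-isomorphism of
$\Cone(\tilde f)$, and \eqref{piS} shows that $\pi_nS$ is a $\Q$-vector space for
$n\ge1$. Let $E$ be the cofiber of $m:K\to K$. It is localizing, and
$E^{\rel}(S)\simeq0$ by Lemma \ref{rat}. By \eqref{crit}, multiplication by $m$
is bijective on $K_*(A,B:I)$. As $m$ was arbitrary,
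$K_*(A,B:I)=K^\Q_*(A,B:I)$. On the cyclic side, tensoring with $\Q$ does not
change the $\Q$-algebras $A$, $B$, $A/I$ and $B/I$, so
$HN^\Q_*(A,B:I)=HN_*(A,B:I)$. The second assertion now follows from the
first.\qed

\end{document}
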